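\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\D}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
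\newcommand{\ft}{\mathfrak{t}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Linear preservers of a highest weight orbit]{Linear preservers of a highest weight orbit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, in every characteristic, of the theorem of Bermudez, Garibaldi, and Larsen that identifies the stabilizer of the highest weight orbit of a semisimple group $G \subset \GL(V)$ with the normalizer of $G$. It uses neither Demazure's theorem on automorphisms of flag varieties nor any cohomology.
\end{abstract}

\maketitle

In 1959, Marcus and Moyls \cite{MM} showed that a linear transformation of the complex $n$-by-$n$ matrices that takes rank one matrices to rank one matrices must be
\[
X \mapsto AXB \quad \text{or} \quad X \mapsto AX^tB
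\]
with $A$ and $B$ invertible. Up to scalars, the rank one matrices form the closed orbit of $\SL_n \times \SL_n$, and the maps displayed make up the normalizer of the image of that group. Bermudez, Garibaldi, and Larsen \cite[Th.~3.2]{BGL} found the general statement. If $V$ is an irreducible representation or Weyl module of a split semisimple group $G \subset \GL(V)$, and $\O = G/P$ is the orbit of the highest weight line in $\P(V)$, then
\[
\Stab_{\GL(V)}(\O) = N_{\GL(V)}(G)
\]
as group schemes, unless $P$ is on a short list of exceptions. Their solutions of linear preserver problems rest on this theorem, and they deduce it from Demazure's computation of $\Aut(G/P)^\circ$ in \cite{Dem}.

Here we prove it directly (Theorem \ref{main}). Suppose that the Lie algebra of the stabilizer is larger than that of $\Gm.G$, and take an extra element $A$ of maximal weight that preserves the lowest weight line. A matrix identity in $\SL_2$ shows that $A$ commutes with the simple root subgroups, and so is a scalar. One root for each of the types $B$, $C$, $F$, $G$ can obstruct this, and inspecting those four roots produces the list of exceptions. The argument does not distinguish between characteristics, and it needs no description of the normalizer or of $\Aut(G)$.

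The theorem as it is set up in \cite{BGL} is proved by the end of section \ref{stab.sec}. Section \ref{nonsmooth.sec} is a supplement. For some irreducible $V$ in prime characteristic, the identification $\O = G/P$ made in \cite{BGL} is valid only on points. The equality of group schemes can then fail (Example \ref{counter}), but our argument still gives equality on points.

\subsection*{Earlier work}
Over $\mathbb{C}$, the group $\Aut(G/P)^\circ$ was found by Tits \cite{Tits} and Onishchik \cite{On}, and it can be obtained from Bott's theorem \cite{Bott}; see \cite{Akh} for an account. Demazure's proof in arbitrary characteristic computes the cohomology of the tangent bundle using line bundles on $G/B$ and Kempf's vanishing theorem. It gives more than is needed here, including rigidity and the groups in the exceptional cases. The special role of the highest short root is familiar from these cohomological proofs, and Lemma \ref{sl2} is a concrete version of the reduction to $\P^1$ that underlies them. What we add is the maximal weight argument in Lemma \ref{key} and Proposition \ref{max}, which replaces the cohomology. The easy passage from identity components to whole groups (Lemma \ref{points}) follows \cite{BGL}.

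For non-smooth parabolic subgroups, Maccan \cite{Mac} has determined $\Aut(G/P)^\circ$ using their classification and Demazure's theorem. The results of section \ref{nonsmooth.sec} can also be extracted from her work. Our proofs use neither ingredient.

\subsection*{Notation}
Stabilizers and normalizers are group schemes, and we write
\[
S := \Stab_{\GL(V)}(\O) \quad \text{and} \quad N := N_{\GL(V)}(G).
\]
Both commute with field extension, so in all proofs \emph{the base field $K$ is algebraically closed}. We use the basic structure theory of linear algebraic groups as in \cite{Sp}, and number simple roots as in \cite{Bou}. In a simply laced component of a root system, all roots count as long.

\section{The closed orbit and the root subgroups} \label{orbit.sec}

Let $G \subset \GL(V)$ be split semisimple, with $V$ irreducible or a Weyl module. Fix a split maximal torus $T$, simple roots $\D$, and the Borel subgroup $B^-$ belonging to the negative roots. It is convenient to take as base point of $\O$ the line spanned by a \emph{lowest} weight vector $v$. All we use about $V$ is that $v$ generates it and spans the lowest weight space.

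Let $P \supseteq B^-$ be the reduced stabilizer of $Kv$ in $G$, and let $\Psi$ be the set of roots $\gamma$ whose root subgroup $U_\gamma$ is not in $P$. Thus $\Psi$ consists of the positive roots whose support meets $I := \Psi \cap \D$, and $\dim \O = |\Psi|$.

Put $\Gh := \Gm.G$, the group generated by $G$ and the scalars. Its Lie algebra is
\[
\fg = \ft \oplus \bigoplus_\gamma \fg_\gamma \subseteq \End(V), \quad \text{where $\ft := \Lie(\Gm.T)$.}
\]
The group $G$ acts on $\End(V)$ by conjugation, written $g \cdot A$, and weights are taken with respect to $T$.

\begin{lem} \label{scalar}
If $A \in \End(V)$ is fixed by $U_\al$ for all $\al \in \D$ and $Av \in Kv$, then $A$ is a scalar.
\end{lem}

\begin{proof}
Say $Av = cv$, and let $E$ be the largest $B^-$-stable subspace of $\ker(A - c)$; it contains $v$. For $\al \in \D$, the span of $U_\al E$ lies in $\ker(A-c)$. This span is $B^-$-stable, because $U_\al B^-$ is dense in the parabolic subgroup generated by $U_\al$ and $B^-$. So it equals $E$. Hence $E$ is $G$-stable and $E = V$.
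\end{proof}

\begin{eg}[highest roots] \label{theta}
Let $\theta$ be the highest root of a component of the root system. Nonzero elements of $\fg_\theta$ are fixed by the positive root subgroups and are not scalars, so they do not preserve $Kv$. In particular $\theta \in \Psi$, and \emph{$I$ meets every component of $\D$}.
\end{eg}

For a root $\al$, the associated homomorphism $\SL_2 \to G$ provides parametrizations $u_{\pm\al}$ of $U_{\pm\al}$, the coroot $\al^\vee$, and the image $n_\al$ of $\left(\begin{smallmatrix} 0&1\\-1&0\end{smallmatrix}\right)$, which represents the reflection $s_\al$. Multiplying 2-by-2 matrices gives
\begin{equation} \label{identity}
u_\al(t) = u_{-\al}(t^{-1})\, \al^\vee(t)\, n_\al\, u_{-\al}(t^{-1}) \quad \text{for $t \in K^\times$.}
\end{equation}
For $A \in \End(V)$ of weight $\mu$, define $A_{\al,k}$ by
\[
u_{-\al}(t) \cdot A = \sum_{k \ge 0} t^k A_{\al,k}.
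\]
It has weight $\mu - k\al$, and it lies in every $U_{-\al}$-stable subspace containing $A$.

\begin{lem} \label{sl2}
If $A_{\al,k} = 0$ for all $k > \pair{\mu, \al^\vee}$, then $A$ is fixed by $U_\al$.
\end{lem}

\begin{proof}
Put $m := \pair{\mu, \al^\vee}$. As $\al^\vee(t)$ multiplies $n_\al \cdot A_{\al,k}$ by $t^{2k-m}$, equation \eqref{identity} gives
\[
u_\al(t) \cdot A = u_{-\al}(t^{-1}) \cdot \sum_{k \le m} t^{k-m}\, n_\al \cdot A_{\al,k}.
\]
The left side is a polynomial in $t$ and the right side is a polynomial in $t^{-1}$. So both are constant.
\end{proof}

Finally, for $\al \in \D$, let $\phi_\al(t)$ act on each weight space $V_\nu$ by $t^n$, where $n$ is the coefficient of $\al$ in the difference between $\nu$ and the lowest weight. A positive power of $\phi_\al$ is the product of a cocharacter of $T$ and a scalar cocharacter, so $\phi_\al$ is a cocharacter of $\Gm.T$. It pairs to $1$ with $\al$ and to $0$ with the other simple roots. Its derivative $h_\al \in \ft$ therefore satisfies
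\begin{equation} \label{coweight}
(h_\al)_{\al,1} \text{ spans } \fg_{-\al}, \qquad (h_\al)_{\al',1} = 0 \ \text{ for $\al' \in \D \setminus \{\al\}$.}
\end{equation}

\section{The normalizer and the orbit} \label{norm.sec}

We need two simple facts about $N$, one on its points and one on its Lie algebra.

\begin{lem} \label{points}
$N(K) \subseteq S(K)$, with equality if $(S_\red)^\circ = \Gh$.
\end{lem}

\begin{proof}
Let $n \in N(K)$. Multiplying by an element of $G$, we may assume that $n$ normalizes $B^-$. Then $nv$ is an eigenvector of $B^-$ that generates $V$, so its weight is the lowest weight of $V$. Hence $nv \in Kv$ and $n\O = \O$. Conversely, $S(K)$ normalizes $(S_\red)^\circ$. If this group is $\Gh$, then $S(K)$ also normalizes its derived group $G$.
\end{proof}

Define a $G$-submodule of $\End(V)$ containing $\fg$ by
\[
\fs := \{ A \in \End(V) \mid Ay \in \fg y \text{ for all } y \in Gv \}.
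\]

\begin{lem} \label{LieN}
$G$ acts trivially on $\Lie(N)/\Lie(G)$, and $\Lie(N) \subseteq \fs$.
\end{lem}

\begin{proof}
Let $A \in \Lie(N)$ and $g \in G(K)$. The commutator of $1 + \eps A$ and $g$ is a point of $G$ over the dual numbers, so $A - g \cdot A \in \Lie(G)$. In particular, $A$ is the sum of an element of $\fg$ and an element of weight zero. The latter preserves the weight space $Kv$, so $Av \in \fg v$. Applying this to all $G$-conjugates of $A$ gives $A \in \fs$.
\end{proof}

\section{Linear transformations preserving the orbit} \label{stab.sec}

We keep the notation of the previous sections.

\begin{thm} \label{main}
Suppose that $P$ is not exceptional.
\begin{enumerate}
\item If the orbit map $G/P \to \O$ is an isomorphism, then $S = N$ as group schemes.
\item In all cases, $S$ and $N$ have the same points over every extension field of $K$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Th.~3.2]{BGL}, where $\O$ is identified with $G/P$ from the outset. We prove it at the end of this section, and part (2) in the next. The hypothesis of (1) is automatic in characteristic zero. It is also automatic for Weyl modules: the orbit map is then given by the complete linear system of an ample line bundle on $G/P$, and such bundles are very ample \cite{Lau}.

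\begin{defn} \label{exc}
As in \cite{Dem} and \cite{BGL}, $P$ is \emph{exceptional} if, for some component $\D_0$ of $\D$, the set $I \cap \D_0$ is $\{\al_\ell\}$ with $\D_0$ of type $B_\ell$, or $\{\al_1\}$ with $\D_0$ of type $C_\ell$ or $G_2$. Here $\ell \ge 2$.
\end{defn}

In these types $-1$ is in the Weyl group, so using the lowest weight line instead of the highest does not change the list.

Call a subspace $\fq \subseteq \End(V)$ \emph{admissible} if it is $B^-$-stable, satisfies $\fq v \subseteq Kv$, and does not contain $\fg_\gamma$ for any long root $\gamma \in \Psi$.

\begin{lem} \label{key}
Suppose $P$ is not exceptional and $\fq$ is admissible. Let $A \in \fq$ have dominant weight $\mu$. If $A_{\al,k} \in \fg$ for all $\al \in \D$ and all $k > \pair{\mu,\al^\vee}$, then $A \in \ft$.
\end{lem}

\begin{proof}
Suppose first that $\mu = 0$. Subtracting an element of $\ft$ from $A$ does not affect the conditions $Av \in Kv$ and $A_{\al,k} \in \fg$. By \eqref{coweight}, we can arrange in this way that $A_{\al,1} = 0$ for all $\al \in \D$. For $k \ge 2$ we have $A_{\al,k} = 0$, because $-k\al$ is not a weight of $\fg$. By Lemmas \ref{sl2} and \ref{scalar}, $A$ is now a scalar, so it is in $\ft$.

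Now let $\mu \ne 0$. By the same two lemmas, it suffices to show that $A_{\al,k} = 0$ whenever $\al \in \D$ and $k > m := \pair{\mu,\al^\vee}$. Suppose that such an $A_{\al,k}$ is not zero, and let $\gamma$ be its weight. Then
\[
\gamma = \mu - k\al \quad \text{and} \quad s_\al\gamma = \mu + (k-m)\al,
\]
so $\mu$ lies strictly between $\gamma$ and $s_\al \gamma$. Thus $|\mu| < |\gamma|$, and $\gamma$ is a root, being a nonzero weight of $\fg$. Also $\gamma \ne \pm\al$, since $\mu \ne 0$. Root strings are unbroken, so $\mu$ and $\mu + \al$ are roots.

Therefore $\gamma$ is long, and $\mu$ is the highest short root of a component with two root lengths. In each type there is exactly one simple root $\al$ such that $\mu + \al$ is a root, and $\mu + 2\al$ is not a root. So $\gamma = s_\al(\mu + \al)$, and we have:
\[
\begin{array}{c|c|c|c}
\text{type} & \mu & \al & \gamma \\ \hline
B_\ell & \al_1 + \cdots + \al_\ell & \al_\ell & \al_1 + \cdots + \al_{\ell-1} \\
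C_\ell & \al_1 + 2\al_2 + \cdots + 2\al_{\ell-1} + \al_\ell & \al_1 & 2\al_2 + \cdots + 2\al_{\ell-1} + \al_\ell \\
G_2 & 2\al_1 + \al_2 & \al_1 & \al_2 \\
F_4 & \al_1 + 2\al_2 + 3\al_3 + 2\al_4 & \al_3 & \al_1 + 2\al_2 + 2\al_3 + 2\al_4
\end{array}
\]
The support of $\gamma$ omits only $\al$ in the first three rows, and nothing in the last. Since $I$ meets the component (Example \ref{theta}) and $P$ is not exceptional, $\gamma$ belongs to $\Psi$. But $A_{\al,k}$ lies in $\fq$ and spans $\fg_\gamma$. This contradicts admissibility.
\end{proof}

\begin{prop} \label{max}
Suppose $P$ is not exceptional. Let $\fm$ be a $G$-submodule of $\End(V)$ containing $\fg$ and an admissible subspace $\fq$. If $\fm_\mu = \fg_\mu + \fq_\mu$ for every dominant weight $\mu$, then $\fm = \fg$.
\end{prop}

\begin{proof}
Otherwise, let $\mu$ be a maximal weight of $\fm/\fg$. The weights of $\fm/\fg$ are permuted by the Weyl group, so $\mu$ is dominant, and we may choose $A \in \fq_\mu$ outside $\fg$. For $\al \in \D$ and $k > \pair{\mu,\al^\vee}$, we have $s_\al(\mu - k\al) > \mu$. Hence $\mu - k\al$ is not a weight of $\fm/\fg$, and $A_{\al,k} \in \fg$. Lemma \ref{key} gives $A \in \ft$, a contradiction.
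\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
As $\O \cong G/P$, the tangent space to $\O$ at a point $Ky$ is $\fg y/Ky$, so $\Lie(S) \subseteq \fs$. For the same reason, $\fg_\gamma v \not\subseteq Kv$ for $\gamma \in \Psi$, so
\[
\fq := \{ A \in \fs \mid Av \in Kv \}
\]
is admissible. The definition of $\fs$ gives $\fs = \fg + \fq$. Hence $\fs = \fg$ by Proposition \ref{max}.

Both $S$ and $N$ contain the smooth connected group $\Gh$, and both have Lie algebra contained in $\fs = \Lie(\Gh)$; for $N$ this is Lemma \ref{LieN}. So both are smooth with identity component $\Gh$. They have the same $K$-points by Lemma \ref{points}, hence they are equal.
\end{proof}

\begin{rmk*}
Every automorphism of $G/P$ is linear in the anticanonical embedding. So Theorem \ref{main}(1) gives back Demazure's description of $\Aut(G/P)^\circ$ in the non-exceptional cases.
\end{rmk*}

\section{Supplement: inseparable orbit maps} \label{nonsmooth.sec}

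The hypothesis in Theorem \ref{main}(1) cannot be dropped. For the general phenomenon behind the next example, see \cite{Mac}.

\begin{eg}[a Frobenius twist] \label{counter}
In characteristic $p > 0$, let $G = \Sp_4$ and $V = K^4 \otimes W$, where $W$ is the Frobenius twist of the irreducible representation with highest weight $\omega_2$. This representation is faithful, and it is irreducible with highest weight $\omega_1 + p\omega_2$ by Steinberg's tensor product theorem \cite[II.3.17]{Jan}. Here $P$ is a Borel subgroup, so it is not exceptional.

The points of $\O$ are spanned by tensors $a \otimes b$. Since $\Lie(G)$ kills $W$ and $\Lie(G)a = K^4$, every element of $\End(K^4) \otimes 1$ is tangent to $\O$ at every point, and so belongs to $\Lie(S)$. A short root has multiplicity 2 in $\End(K^4)$. It has multiplicity 1 in $\Lie(N)$ by Lemma \ref{LieN}. Thus $S \ne N$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{main}(2)]
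Put $H := (S_\red)^\circ \supseteq \Gh$. By Lemma \ref{points}, it suffices to show that $\fh := \Lie(H)$ equals $\fg$. Let $Q \supseteq P$ be the reduced stabilizer of $Kv$ in $H$, and put $\fq := \Lie(Q)$. This subspace is $B^-$-stable and preserves $Kv$. We check the remaining hypotheses of Proposition \ref{max} for $\fq \subseteq \fh$.

\smallskip
\emph{Step 1: the weights of $\fh/\fq$.} The equivariant map $H/Q \to \O$ is bijective, so $H/Q$ is complete \cite[6.2.1]{Sp}. It is therefore a flag variety, of dimension $|\Psi|$. The big cell around its base point $o$ is $T$-equivariantly isomorphic to $\fh/\fq$, with $o$ corresponding to $0$. Choose coordinates on it from a basis of weight vectors.

For $\gamma \in \Psi$, the curve $t \mapsto u_\gamma(t)o$ is nonconstant and $T$-equivariant. It lies in the big cell, because the only $T$-stable open neighborhood of the identity in $U_\gamma$ is $U_\gamma$. By equivariance, each of its nonzero coordinates is a monomial $ct^d$ with $d \ge 1$, belonging to a basis vector of weight $d\gamma$. There are only $|\Psi|$ coordinates, and no two roots in $\Psi$ are proportional. So each curve has exactly one nonzero coordinate, say of degree $d_\gamma$. (These are the exponents studied in \cite{Wen}.) We conclude:
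\begin{enumerate}
\item[(a)] the weights of $\fh/\fq$ are the $d_\gamma \gamma$ for $\gamma \in \Psi$, each with multiplicity one;
\item[(b)] $\fg_\gamma \not\subseteq \fq$ if and only if $d_\gamma = 1$;
\item[(c)] $u_\gamma(t) \in Q(R)$ for every $K$-algebra $R$ and $t \in R$ with $t^{d_\gamma} = 0$.
\end{enumerate}

\smallskip
\emph{Step 2: the dominant roots.} Fix a component of the root system, with highest root $\theta$. Example \ref{theta} gives $d_\theta = 1$. If the component has two root lengths, let $\beta$ be its highest short root, which is in $\Psi$ because it has full support. Put
\[
r := \pair{\theta, \beta^\vee} = |\theta|^2/|\beta|^2 \in \{2, 3\}.
\]
We claim that $d_\beta \le r$. The root $\delta := s_\beta\theta$ is negative, as $\pair{\delta,\beta^\vee} < 0$ and $\beta$ is dominant. So a nonzero $e \in \fg_\delta$ lies in $\fq$. It is fixed by $U_{-\beta}$, since $\fg_\theta$ is fixed by $U_\beta$. By \eqref{identity},
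\[
u_\beta(t) \cdot e = t^r\, u_{-\beta}(t^{-1})\, n_\beta \cdot e,
\]
and the coefficient of $t^r$ is $n_\beta \cdot e$, which spans $\fg_\theta$. If $d_\beta > r$, then (c) with $R = K[t]/(t^{r+1})$ puts this coefficient in $\fq$, contrary to $d_\theta = 1$. The claim follows, and it gives
\[
|d_\beta \beta| \le r|\beta| = \sqrt{r}\,|\theta| < 2|\theta|.
\]

\smallskip
\emph{Step 3: $\fq$ is admissible.} Let $\gamma \in \Psi$ be a long root in the same component. By (a), $d_\gamma\gamma$ is a weight of $\fh$, hence so is its Weyl conjugate $d_\gamma\theta$. Choose a maximal weight $\mu$ of $\fh$ with $\mu \ge d_\gamma \theta$. A nonzero vector of weight $\mu$ is fixed by the positive root subgroups and is not a scalar, so it is not in $\fq$ by Lemma \ref{scalar}. Thus $\mu$ is a dominant weight of $\fh/\fq$ with $\mu \ge d_\gamma\theta$, and by (a) it is $\theta$ or $d_\beta\beta$. Both $\mu$ and $d_\gamma\theta$ are dominant, so
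\[
d_\gamma|\theta| \le |\mu| < 2|\theta|.
\]
Hence $d_\gamma = 1$, and $\fq$ is admissible by (b).

\smallskip
\emph{Step 4: conclusion.} If $\fg_\beta$ were contained in $\fq$, Lemma \ref{key} would put it inside $\ft$, which is absurd. So $d_\beta = 1$ as well. By (a) and (b), the dominant weights of $\fh/\fq$ are now just the dominant roots $\mu$, and for each of them $\fg_\mu$ maps onto $(\fh/\fq)_\mu$. Proposition \ref{max} gives $\fh = \fg$.
\end{proof}

\end{document}
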